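\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linktocpage,citecolor=purple,linkcolor=blue]{hyperref}
\usepackage{xcolor}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainconstruction}{Construction}
\renewcommand{\themainconstruction}{\Alph{mainconstruction}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tG}{\widetilde{G}}
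\newcommand{\tGa}{\widetilde{\Gamma}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\Ga}{\Gamma}
\newcommand{\oA}{\overline{A}}
\newcommand{\oR}{\overline{R}}
\newcommand{\ocR}{\overline{\mathcal{R}}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}

\title{Compactifications of Prym varieties and of the Prym map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all projective compactifications of $A_{g-1}$ to which the Prym map extends from the space of admissible double covers. For $3\leq g\leq 6$ the only normal one is the Satake compactification, and in higher genus each is dominated by the Satake compactification near the Prym locus. In contrast, we show that the semi-canonical decomposition of a tropical Prym variety indexes the strata of a projective compactified Prym variety, answering a question of Len and Zakharov. We also compute the degrees of all algebraic Abel--Prym maps, and prove a Torelli theorem for the divisor that cuts out the decomposition.
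\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The degenerations of Jacobians are governed by polyhedral decompositions of real tori. For a single nodal curve, the decomposition of the tropical Jacobian by break divisors~\cite{ABKS} indexes the strata of the compactified Jacobian in degree $g$~\cite{CPS}. As the curve varies, the Torelli map extends from $\overline{M}_g$ to the second Voronoi~\cite{Nam} and perfect cone~\cite{AB} compactifications of $A_g$.

The Prym map $R_g\to A_{g-1}$ sends a connected \'etale double cover of a genus $g$ curve to its Prym variety. Its source is compactified by Beauville's space $\oR_g$ of admissible covers~\cite{Bea}, which maps to the Satake compactification $A_{g-1}^*$. Friedman and Smith~\cite{FS} found boundary points at which the map does not extend to toroidal compactifications. The indeterminacy loci are studied in~\cite{ABH,Vol,CGHL}, and the minimal toroidal resolution for $g=4$ is computed in~\cite{Zak}.

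In~\cite{LZ}, Len and Zakharov used the tropical Abel--Prym map to construct a Prym analogue of the break divisor decomposition, the \emph{semi-canonical decomposition}. They asked whether its cells correspond to the strata of a compactified Prym variety~\cite[Question 1.2]{LZ}. They also suggested that this might lead to a natural compactification of $A_{g-1}$ to which the Prym map extends.

In this paper we settle both problems. Our principal result rules out such a compactification among all projective varieties, with no assumption on the structure of the boundary.

\begin{maintheorem}[Theorem~\ref{thm:extension}, Corollary~\ref{cor:extension}]\label{thm:A}
Let $g\geq 3$, and let $\oA$ be a projective variety containing $A_{g-1}$ as a dense open subset. The Prym map extends to a morphism $\oR_g\to\oA$ if and only if the birational map $A^*_{g-1}\dashrightarrow\oA$ is regular along the closure of the Prym locus. In particular, suppose that the Prym map extends.
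\begin{enumerate}
\item If $g\leq 6$, then the normalization of $\oA$ is $A_{g-1}^*$.
\item If $\oA$ dominates $A^*_{g-1}$, then $\oA\to A^*_{g-1}$ is an isomorphism over a neighborhood of the closure of the Prym locus.
\end{enumerate}
\end{maintheorem}

In the toroidal setting, one tests for an extension by comparing monodromy cones with a fan. A general compactification has no fan, and we use instead the order of contact of a degenerating abelian variety with the base locus of $A_{g-1}^*\dashrightarrow\oA$. If the Prym map extends, then this order is linear in the edge lengths of the tropical cover. Writing one abelian variety as a Prym variety in two ways, we find that all the coefficients vanish. The decisive cover is a degeneration of the first example of Friedman and Smith.

For an individual cover, the answer is positive.

\begin{maintheorem}[Theorem~\ref{thm:compactification}]\label{thm:B}
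Let $\tC_0\to C_0$ be an admissible double cover whose dual graphs form a free double cover, with target of genus at least two. Choose a one-parameter smoothing, with tropicalization $\tGa\to\Ga$. Then the Prym variety of the smoothing has a projective limit with an action of $\Prym(\tC_0/C_0)$, whose orbits are in order-reversing bijection with the cells of the semi-canonical decomposition of $\Prym(\tGa/\Ga)$.
\end{maintheorem}

The decomposition is obtained by superimposing overlapping parallelotopes, so it is not even clear that its cells are convex. We show that its walls are tropicalizations of translates of a single ample divisor, after which Mumford's construction applies. The resulting compactification depends on the edge lengths of $\Ga$.

\subsection{The algebraic Abel--Prym map}

Let $\tC\to C$ be a connected \'etale double cover of a smooth curve of genus $g$, with involution $\iota$. The Abel--Prym map $\delta_d$ sends a divisor $D\in\Sym^d(\tC)$ to the class of $D-\iota(D)$. The ample divisor mentioned above is the image of $\delta_{g-2}$, which we call the \emph{Abel--Prym divisor}.

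In the appendix to~\cite{LZ}, Casalaina-Martin shows that $\deg\delta_{g-1}=2^{g-1}$. For $d\leq g-2$, he shows that $\deg\delta_d$ divides $2^d$, and treats hyperelliptic and general covers. We find the degree for every cover. Call the cover \emph{elliptically induced} if it is the pullback of an \'etale double cover of an elliptic curve $E$ along a degree two map $C\to E$.

\begin{maintheorem}[Theorems~\ref{thm:degree} and~\ref{thm:Torelli}]\label{thm:C}
For $1\leq d\leq g-2$, the degree of $\delta_d$ onto its image is
$$
\deg\delta_d=\begin{cases}
2^d, & \text{if $\tC$ is hyperelliptic},\\
2^{d-1}, & \text{if the cover is elliptically induced},\\
1, & \text{otherwise}.
\end{cases}
$$
For $g\geq 4$, covers with $\tC$ not hyperelliptic are determined by the Prym variety together with the Abel--Prym divisor.
\end{maintheorem}

The last statement includes the tetragonal covers, for which the Prym variety alone does not suffice~\cite{Don}. The degree formula also shows that the algebraic degree is not determined by the tropicalization of the cover, contrary to~\cite[Conjecture 1.1]{LZ} (see Remark~\ref{rem:conjecture}, and~\cite{CL} for the tropical map with $d=1$).

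We deduce Theorem~\ref{thm:C} from results on arbitrary curves in abelian varieties. The use of the Gauss map goes back to Andreotti's proof of the Torelli theorem~\cite{And}. Related arguments for sums of curves are given by Debarre~\cite{Deb} and by Kr\"amer and Maculan~\cite[Appendix A]{KM}.

We do not treat non-projective compactifications, dilated covers of graphs in Theorem~\ref{thm:B}, or positive characteristic. We also do not describe the variety of Theorem~\ref{thm:B} as a moduli space of sheaves.

\section{Preliminaries}

This section collects the results that we use, none of which are new. Varieties are defined over $\CC$ unless stated otherwise, and double covers are connected.

\subsection{Tropical Prym varieties}

A \emph{free double cover} $\pi:\tGa\to\Ga$ of metric graphs is a covering space of degree two that is a local isometry. We specify it by declaring each edge of a model of $\Ga$ to be \emph{even} or \emph{odd}, according to whether its lifts preserve or exchange the two sheets.

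If $\Ga$ has genus $h$, then $\Prym(\tGa/\Ga)$ is the real torus of dimension $h-1$ with lattice
$$
\Lambda=\Ker\big(\pi_*:H_1(\tGa,\ZZ)\to H_1(\Ga,\ZZ)\big).
$$
Its principal polarization is given by the quadratic form
\begin{equation}\label{eq:form}
(\lambda,\lambda)=\sum_e c_e^2\,\ell(e),\qquad \lambda=\sum_e c_e(\te^+-\te^-)\in\Lambda,
\end{equation}
where $\te^{\pm}$ are the lifts of the edge $e$ (see~\cite[Section 2]{LZ}). We need two examples.

\begin{example}\label{ex:dumbbell}
Let $\Ga$ consist of two vertices joined by a bridge, with an odd loop at each vertex and all edges of length one. A generator of $\Lambda$ has coefficient $\pm1$ on the loops and $\pm2$ on the bridge. The form~\eqref{eq:form} is therefore $6a^2$.
\end{example}

\begin{example}\label{ex:FS}
Let $\Ga$ consist of two vertices joined by an even edge $e$ and an odd edge $f$, with an odd loop at each vertex and all edges of length one. Let $a$ and $b$ be the coefficients of the loops. With suitable orientations, the cycle conditions are
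$$
2a+c_e+c_f=0,\qquad 2b-c_e+c_f=0.
$$
Hence $(a,b)$ identifies $\Lambda$ with $\ZZ^2$, and the form is
$$
a^2+b^2+(b-a)^2+(a+b)^2=3a^2+3b^2.
$$
\end{example}

\subsection{Admissible covers and the Satake compactification}\label{subsec:moduli}

The space $\oR_g$ is the coarse space of a smooth proper stack $\ocR_g$~\cite{ACV}. Near a cover $\tC_0\to C_0$, the boundary of $\ocR_g$ has one smooth branch for each node of $C_0$. If the cover is \'etale over the node, then the branch is cut out by the smoothing parameter of the node.

The boundary is the union of the irreducible divisors $\Delta_0'$, $\Delta_0''$, $\Delta_0^{\mathrm{ram}}$, $\Delta_i$ for $1\leq i\leq g-1$, and $\Delta_{i:g-i}$ for $1\leq i\leq g/2$ (see~\cite[Section 1]{FL}). For an \'etale cover, the branch of a node lies on
\begin{itemize}
\item $\Delta_0'$, if the node is non-separating and the cover stays connected when the node is normalized;
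\item $\Delta_{i:g-i}$, if the node separates $C_0$ into curves of genera $i$ and $g-i$, both with connected preimage;
\item one of the $\Delta_i$, if the node is separating and the cover is trivial on one side.
\end{itemize}

Put $n=g-1\geq2$. The Prym map extends to a morphism $p:\oR_g\to A_n^*$, and the only boundary divisors that map into $A_n^*\backslash A_n$ are $\Delta_0'$ and the $\Delta_{i:g-i}$ (see~\cite{Bea,ABH,CGHL}). The variety $A_n^*$ is normal, its boundary has codimension $n$, and the Hodge class $\lambda_1$ is ample on it. Finally, $\Pic(A_n)\otimes\QQ$ is spanned by $\lambda_1$ (see~\cite{Mum83,Gru}).

\subsection{Tropicalization and Mumford's construction}\label{subsec:trop}

Let $K$ be a complete algebraically closed non-archimedean field with residue field $\CC$. A principally polarized abelian variety $A$ over $K$ has a tropicalization, which is a real torus with a quadratic form on its lattice. The Berkovich space $A^{\an}$ deformation retracts onto this torus along the fibers of a map denoted $\trop$, which is a homomorphism on points~\cite[Section 6.5]{Ber}.

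The tropicalization of a Jacobian is the Jacobian of the skeleton of the curve~\cite{BR}. Similarly, suppose that an \'etale double cover $\tC\to C$ over $K$ tropicalizes to a free cover $\tGa\to\Ga$. Then $\Prym(\tC/C)$ tropicalizes to $\Prym(\tGa/\Ga)$, compatibly with the polarizations and the Abel--Prym maps~\cite[Theorem A]{LU}.

We use Mumford's construction in the following form (see~\cite{Mum72}, \cite[Chapter III]{FC} and~\cite[Section 4]{Gub}).

\begin{theorem}\label{thm:Mumford}
Suppose that $K$ has value group $\QQ$, and that $A$ has semiabelian reduction $A_0$ and tropicalization $\RR^m/\Lambda$. Let $\Phi:\RR^m\to\RR$ be a concave piecewise affine function with integer slopes and rational constant terms. Assume that there is a positive integer $k$ such that, for each $\lambda\in\Lambda$,
\begin{equation}\label{eq:quasi}
\Phi(y+\lambda)-\Phi(y)+k(\lambda,y)\quad\text{is independent of }y.
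\end{equation}
Then $A$ has a flat projective model over the valuation ring of $K$, with an action of $A_0$ on its special fiber. The orbits of codimension $j$ correspond bijectively to the $j$-dimensional faces of the domains of linearity of $\Phi$, taken modulo $\Lambda$, and this correspondence reverses inclusions of closures.
\end{theorem}

Condition~\eqref{eq:quasi} implies that $\Phi(y)+\frac{k}{2}(y,y)$ is the sum of a linear and a periodic function. Hence the domains of linearity are bounded, and form a periodic polytopal decomposition. In~\cite{Gub} the polytopes are required to embed in $\RR^m/\Lambda$. This is arranged by passing to a sublattice of finite index, and then dividing the model by the resulting free action of a finite group.

\subsection{The Abel--Prym map}\label{subsec:AP}

Let $\tC\to C$ be an \'etale double cover of a smooth curve of genus $g$ over an algebraically closed field of characteristic zero, with Prym variety $(P,\Xi)$. We translate the image of $\delta_d$ into $P$. The following facts are in~\cite[Appendix A]{LZ}.
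\begin{enumerate}
\item For $d\leq g-1$ the map $\delta_d$ is generically finite onto its image, and its degree divides $2^d$.
\item The class of the Abel--Prym divisor is a positive multiple of $\Xi$.
\item If $\tC$ is hyperelliptic, then $\deg\delta_d=2^d$ for $d\leq g-1$. Otherwise $\delta_1$ is an embedding.
\end{enumerate}

\section{Extensions of the Prym map}

Throughout this section $g\geq3$ and $n=g-1$.

\begin{theorem}\label{thm:extension}
Let $\oA$ be a projective variety containing $A_n$ as a dense open subset. The Prym map extends to a morphism $\oR_g\to\oA$ if and only if the birational map $A_n^*\dashrightarrow\oA$ is regular along $p(\oR_g)$.
\end{theorem}

One implication follows by composing with $p$. We assume from now on that the Prym map extends to $\oA$.

Embed $\oA$ in a projective space. Since $\Pic(A_n)\otimes\QQ=\QQ\lambda_1$, we may assume after a Veronese embedding that $\calO(1)|_{A_n}$ is the restriction of an ample line bundle $L$ on $A_n^*$. The homogeneous coordinates extend to sections $f_0,\ldots,f_r$ of $L$, because $A_n^*$ is normal and its boundary has codimension at least two. Let $\calI$ be their base ideal, which is trivial on $A_n$. Our goal is to show that $\calI$ is trivial along $p(\oR_g)$.

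The sections $p^*f_j$ define a rational map on the smooth stack $\ocR_g$ that extends to a morphism. They therefore have no common zero once their greatest common divisor is removed. By Section~\ref{subsec:moduli}, this gives
\begin{equation}\label{eq:B}
\calI\cdot\calO_{\ocR_g}=\calO(-B),\qquad B=b_0\Delta_0'+\sum_{1\leq i\leq g/2}b_i\Delta_{i:g-i}.
\end{equation}

Let $A$ be a principally polarized abelian variety of dimension $n$ over the algebraic closure of $\CC((t))$. Its moduli point extends to a point of $A_n^*$ over the valuation ring. We denote by $\nu(A)\in\QQ_{\geq0}$ the valuation of the pullback of $\calI$ to this ring, normalized by $\val(t)=1$. This number depends only on the isomorphism class of $A$.

By a \emph{family} we mean a family over a finite extension of $\CC[[t]]$. The \emph{length} of a node $e$ of the special fiber with local equation $xy=s$ is $\ell(e)=\val(s)$. Suppose that $A$ is the Prym variety of the generic fiber of a family of \'etale double covers of stable curves, where the generic fiber may itself be nodal. Pulling~\eqref{eq:B} back to the base of the family, we obtain
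\begin{equation}\label{eq:nu}
\nu(A)=b_0\sum_{e\text{ of type }\Delta_0'}\ell(e)+\sum_i b_i\sum_{e\text{ of type }\Delta_{i:g-i}}\ell(e).
\end{equation}

The following construction lets us use covers of small genus for every $g$.

\begin{mainconstruction}\label{con:A}
Let $\tC\to C$ be a family of \'etale double covers, and let $X$ be a family of nodal curves whose generic fiber has compact type. Glue $X$ to $C$ along sections through their smooth loci, and glue a copy of $X$ to $\tC$ along each of the two lifts of the section. We say that the resulting cover is obtained by \emph{attaching} $X$.

The Prym variety of its generic fiber is $\Prym(\tC/C)\times\Jac(X)$ with the product polarization, where the second factor is the antidiagonal in $\Jac(X)^2$. The non-separating nodes of $X$ have type $\Delta_0'$. The new node and the separating nodes of $X$ have a trivial cover on one side, so they do not contribute to~\eqref{eq:nu}.
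\end{mainconstruction}

\begin{lemma}\label{lem:Jacobian}
Let $X$ be a family of stable curves of genus $n$ whose generic fiber has compact type. Then $\nu(\Jac(X))$ is $b_0$ times the total length of the non-separating nodes of the special fiber.
\end{lemma}

\begin{proof}
Attach $X$ to a constant \'etale double cover of an elliptic curve. The result is a cover of a stable curve of genus $g$ with Prym variety $\Jac(X)$, and we apply~\eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
We show that $B=0$ by computing $\nu$ in two ways.

\medskip\noindent{\bf The coefficient $b_0$ vanishes.}
Choose a stable curve with rational components whose dual graph is that of Example~\ref{ex:FS}, and smooth it so that all four nodes have length one. The cover of the graph determines an \'etale double cover of this family. Its Prym variety is a principally polarized abelian surface $S$, whose tropicalization has the form $3a^2+3b^2$. Attach a constant smooth curve $T$ of genus $g-3$, omitting it if $g=3$.

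Each of the four edges is non-separating, and an odd loop survives its removal. Hence all four nodes have type $\Delta_0'$, and
$$
\nu(S\times\Jac(T))=4b_0.
$$

On the other hand, after a finite extension $S$ is the Jacobian of a genus two curve of compact type. Let $Y$ be its stable model. The dual graph of $Y$ has first Betti number two, and its Jacobian has the form $3a^2+3b^2$. The minima of this form on the three nonzero classes of $\ZZ^2/2\ZZ^2$ are $3$, $3$ and $6$.

For a theta graph with edge lengths $x,y,z>0$, the corresponding minima are $x+y$, $y+z$ and $x+z$, and none of them is the sum of the other two. The dual graph of $Y$ therefore consists of two loops, possibly joined by a bridge. For loops of lengths $x$ and $y$ the minima are $x$, $y$ and $x+y$, so $x=y=3$. Lemma~\ref{lem:Jacobian}, applied to $Y$ glued to $T$, now gives
$$
\nu(S\times\Jac(T))=6b_0.
$$
It follows that $b_0=0$.

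\medskip\noindent{\bf The coefficients $b_i$ vanish.}
Construct in the same way a family from Example~\ref{ex:dumbbell}. Its Prym variety is an elliptic curve $E$, whose tropicalization is a circle of length $6$. Attach constant smooth curves $T_1$ and $T_2$, of genera $i-1$ and $g-i-1$, along sections through the two components of the special fiber. A curve of genus zero is again omitted. The loops have type $\Delta_0'$ and the bridge has type $\Delta_{i:g-i}$, so
$$
\nu\big(E\times\Jac(T_1)\times\Jac(T_2)\big)=2b_0+b_i.
$$
The same abelian variety is the Jacobian of the curve obtained by gluing $T_1$ and $T_2$ to the one-nodal model of $E$. By Lemma~\ref{lem:Jacobian} we have $2b_0+b_i=6b_0$, so $b_i=0$.

\medskip
Thus the sections $f_j$ have no common zero on $p(\oR_g)$, and they define a morphism to $\oA$ on a neighborhood of this set.
\end{proof}

\begin{corollary}\label{cor:extension}
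Suppose that the Prym map extends to a morphism $\oR_g\to\oA$.
\begin{enumerate}
\item If $g\leq 6$, then $A_n^*$ is the normalization of $\oA$.
\item If the identity of $A_n$ extends to a morphism $q:\oA\to A_n^*$, then $q$ is an isomorphism over a neighborhood of $p(\oR_g)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $g\leq6$ the Prym map is dominant~\cite{Bea}, so $p$ is surjective and the $f_j$ define a birational morphism $A_n^*\to\oA$. It is finite because $L$ is ample, which proves the first part.

For the second part, let $U$ be the open set on which $A_n^*\dashrightarrow\oA$ is regular. The map $U\to q^{-1}(U)$ is a section of a separated morphism, hence a closed embedding. Its image is dense and its target is reduced, so it is an isomorphism.
\end{proof}

\section{The semi-canonical decomposition}

Let $\tGa\to\Ga$ be a free double cover with model $\tG\to G$, and let $m\geq1$ be the dimension of $\Prym(\tGa/\Ga)$. Fix a vertex $\tv_0$ of $\tG$, and consider the pointed Abel--Prym maps
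$$
\Psi_d:\tGa^d\to\Prym(\tGa/\Ga),\qquad
\Psi_d(x_1,\ldots,x_d)=\sum_{i=1}^d\big(x_i-\iota(x_i)-\tv_0+\iota(\tv_0)\big).
$$
We use Cartesian rather than symmetric powers, which does not affect any images. The map $\Psi_m$ is affine on each cell $\te_1\times\cdots\times\te_m$ of $\tGa^m$. We say that the cell is \emph{contracted} if $\Psi_m$ has rank less than $m$ on it. By~\cite[Section 4]{LZ}, the non-contracted cells are the lifts of the odd genus one decompositions of $G$, and their images are the parallelotopes whose superposition is the semi-canonical decomposition.

\begin{definition}
The \emph{wall set} $\calW\subset\Prym(\tGa/\Ga)$ is the union of the images of the boundaries of the non-contracted cells. The maximal cells of the \emph{semi-canonical decomposition} are the closures of the connected components of the complement of $\calW$, taken in the universal cover $\RR^m$.
\end{definition}

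We shall see that the maximal cells are polytopes meeting along common faces. The remaining cells are by definition these faces.

\begin{theorem}\label{thm:compactification}
Let $\tC_0\to C_0$ be an admissible cover whose dual graphs form the free cover $\tG\to G$. Let $\tC\to C$ be a smoothing over $\CC[[t]]$, with tropicalization $\tGa\to\Ga$. Then $\Prym(\tC/C)$ has a flat projective model over the valuation ring of the completed algebraic closure of $\CC((t))$, with the following property. The orbits of $\Prym(\tC_0/C_0)$ on the special fiber are in order-reversing bijection with the cells of the semi-canonical decomposition modulo $\Lambda$, and the codimension of an orbit is the dimension of its cell.
\end{theorem}

The components of $C_0$ may have arbitrary genus. The proof rests on the following statement about metric graphs.

\begin{proposition}\label{prop:walls}
Let $Y=\Psi_{m-1}(\tGa^{m-1})$, which is the origin if $m=1$. Then
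\begin{equation}\label{eq:walls}
\calW=\bigcup_{\tv\in V(\tG)}\big(Y+\Psi_1(\tv)\big).
\end{equation}
Furthermore, the preimage of $Y$ in $\RR^m$ is the corner locus of a concave piecewise affine function $F$ that has integer slopes and satisfies~\eqref{eq:quasi}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:compactification}]
Lift each point $\Psi_1(\tv)$ to $y_{\tv}\in\RR^m$, and set
$$
\Phi(y)=\sum_{\tv\in V(\tG)}F(y-y_{\tv}).
$$
This function is concave, has integer slopes, and satisfies~\eqref{eq:quasi}. The corner locus of a sum of concave functions is the union of their corner loci. By~\eqref{eq:walls}, the domains of linearity of $\Phi$ are therefore the maximal cells of the semi-canonical decomposition.

The edge lengths are integers, so these cells are rational polytopes. Add a constant to $\Phi$ to make it rational at one vertex. It is then rational at every vertex, because its slopes are integers. The result follows from Theorem~\ref{thm:Mumford}, since $\Prym(\tC/C)$ has semiabelian reduction $\Prym(\tC_0/C_0)$ and tropicalization $\Prym(\tGa/\Ga)$.
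\end{proof}

To prove Proposition~\ref{prop:walls}, we are free to choose a different algebraic lift of the cover of graphs. Let $K$ be as in Section~\ref{subsec:trop}, with value group $\RR$. Let $C$ now be a Mumford curve over $K$ with skeleton $\Ga$. The covering space $\tGa$ defines an \'etale double cover $\tC\to C$, whose Prym variety $P$ is totally degenerate of dimension $m$.

Choose a point of $\tC(K)$ retracting to $\tv_0$, and let $u_d:\tC^d\to P$ be the corresponding pointed Abel--Prym map. Retracting each coordinate gives a continuous surjection $\rho_d:(\tC^d)^{\an}\to\tGa^d$, and by Section~\ref{subsec:trop} we have
\begin{equation}\label{eq:commute}
\trop\circ\, u_d=\Psi_d\circ\rho_d.
\end{equation}

\begin{lemma}\label{lem:open}
Let $U\subset\Prym(\tGa/\Ga)$ be an open ball, and let $Z$ be a nonempty open and closed subset of $\Psi_m^{-1}(U)$. Then $\Psi_m(Z)=U$.
\end{lemma}

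\begin{proof}
The open set $U'=\trop^{-1}(U)\subset P^{\an}$ deformation retracts onto $U$, so it is connected. The set $Z'=\rho_m^{-1}(Z)$ is nonempty, and is open and closed in $u_m^{-1}(U')$.

The map $u_m$ is surjective and generically finite. Let $\tC^m\to N\to P$ be its Stein factorization. On Berkovich spaces, the first map is a surjection of compact Hausdorff spaces with connected fibers. It therefore takes $Z'$ to an open and closed subset of the preimage of $U'$ in $N^{\an}$. The second map is a finite surjection of normal irreducible varieties, so its analytification is both open and closed~\cite[Section 3.2]{Ber}.

Thus $u_m(Z')$ is nonempty, open and closed in $U'$, and hence equals $U'$. The lemma follows from~\eqref{eq:commute}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:walls}]
The right hand side of~\eqref{eq:walls} is the image of the set of points of $\tGa^m$ having a coordinate at a vertex. In particular it contains $\calW$.

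Conversely, let $D\in\tGa^m$ have a coordinate at a vertex, and suppose that $\Psi_m(D)\notin\calW$. Choose an open ball $U$ around $\Psi_m(D)$ that is disjoint from $\calW$. The set $\Psi_m^{-1}(U)$ misses the boundary of every non-contracted cell. Its intersection with the union of the non-contracted cells is therefore open and closed in $\Psi_m^{-1}(U)$, and does not contain $D$.

The complement $Z$ of this intersection is also open and closed in $\Psi_m^{-1}(U)$, and it contains $D$. But $Z$ lies in the union of the contracted cells, so $\Psi_m(Z)$ has empty interior. This contradicts Lemma~\ref{lem:open} and proves~\eqref{eq:walls}.

By~\eqref{eq:commute}, the set $Y$ is the tropicalization of the Abel--Prym divisor $u_{m-1}(\tC^{m-1})$, which has class $k\Xi$ for some positive integer $k$. Write $P^{\an}=T^{\an}/\Lambda$, where $T$ is a torus. The pullback of the divisor to $T^{\an}$ is the zero set of a theta function $\sum_\chi a_\chi\chi$, where $\chi$ runs over the characters of $T$ (see~\cite{BL,FRSS}). Its tropicalization
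$$
F(y)=\min_\chi\big(\val(a_\chi)+\langle\chi,y\rangle\big)
$$
is locally a finite minimum, so it is concave and piecewise affine with integer slopes. The transformation law of the theta function gives~\eqref{eq:quasi}. By Kapranov's theorem, the corner locus of $F$ is the tropicalization of the zero set, which is the preimage of $Y$.
\end{proof}

\begin{example}
For the cover of Example~\ref{ex:dumbbell} we have $m=1$, and $\calW$ consists of the images of the four vertices of $\tG$. They cut the circle $\Prym(\tGa/\Ga)$ into arcs of lengths $1,2,1,2$. The compactified Prym variety is a cycle of four projective lines.
\end{example}

\section{The degree of the algebraic Abel--Prym map}

We first study sums of an arbitrary curve in an abelian variety, and then specialize to the Abel--Prym curve.

\subsection{Sums of a curve}

Let $A$ be an abelian variety of dimension $n\geq3$. An integral curve $X\subset A$ is \emph{generating} if it lies in no translate of a proper abelian subvariety. Its stabilizer $H=\{c\in A:X+c=X\}$ is then finite.

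\begin{proposition}\label{prop:sums}
Let $X\subset A$ be a generating curve with stabilizer $H$.
\begin{enumerate}
\item For $1\leq d\leq n-1$, the sum map $\Sym^d(X)\to A$ has degree $|H|^{d-1}$ onto its image.
\item If $X'$ is a generating curve whose $(n-1)$-fold sum is a translate of that of $X$, then $X'$ is a translate of $X$ or of $-X$.
\end{enumerate}
\end{proposition}

Let $u:N\to X$ be the normalization, and let $\gamma:N\to\PP(T_0A)$ be the Gauss map. No nonzero invariant $1$-form vanishes on $X$, so $\Sigma=\gamma(N)$ is a nondegenerate curve in $\PP^{n-1}$.

\begin{mainconstruction}\label{con:B}
Let $\Omega$ be the Zariski open set of hyperplanes that meet $\Sigma$ transversally, at smooth points over which $\gamma$ is \'etale. The sets $\gamma^{-1}(h)$ for $h\in\Omega$ form a finite covering space of $\Omega$. Over a small ball $U\subset\Omega$, it is a union of holomorphic maps $s:U\to N$, which we call \emph{sheets}. Two sheets belong to the same \emph{block} if they lie over the same point of $\Sigma\cap h$.

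A \emph{relation} is a formal integer combination $\sum r_s s$ of sheets such that the map $\sum r_s\,(u\circ s):U\to A$ is constant. Relations form a group, which is preserved by the monodromy action of $\pi_1(\Omega)$, by analytic continuation. Every sheet is a nonconstant map. Hence no nonzero multiple of a sheet is a relation, and if $s'-s$ is a relation, then the constant $u\circ s'-u\circ s$ lies in $H$.
\end{mainconstruction}

\begin{lemma}\label{lem:monodromy}
\leavevmode
\begin{enumerate}
\item If a relation is supported on blocks lying over linearly independent points of $\Sigma$, then its part in each block is a relation. In particular, this holds for relations supported on two blocks.
\item For sheets $s$ and $s'$ in distinct blocks, there is a monodromy involution that exchanges these blocks, sends $s$ to $s'$, and fixes all sheets in the other blocks.
\end{enumerate}
\end{lemma}

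\begin{proof}
The differential of $u\circ s$ at $h$ takes values in the line $\gamma(s(h))\subset T_0A$. The first part follows by differentiating the relation.

A general hyperplane tangent to $\Sigma$ has a single point of contact, of order two, and avoids any given finite subset of $\Sigma$ (compare~\cite[Chapter III.1]{ACGH}). The map $\gamma$ is a trivial covering near the point of contact. A small loop around this hyperplane therefore acts as an involution that exchanges two blocks and fixes all other sheets.

The triples $(x,x',h)$ with $h\in\Omega$, $x,x'\in\gamma^{-1}(h)$ and $\gamma(x)\neq\gamma(x')$ form an open subset of a $\PP^{n-3}$-bundle over an open subset of $N\times N$. This space is irreducible, so monodromy is transitive on ordered pairs of sheets in distinct blocks. The second part follows by conjugating the involution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sums}, part (1)]
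Assume first that $d=n-1$. The image of the differential of the sum map $N^{n-1}\to A$ at a general point $(x_i)$ is the hyperplane spanned by the $\gamma(x_i)$. Hence the image $W$ of the sum map is a hypersurface. Moreover, sending $(x_i)$ to this hyperplane is a dominant generically finite map to the dual projective space.

Let $w\in W$ be general, and let $(x_i)$ and $(y_i)$ be two of its preimages. The sum map is a local isomorphism onto $W$ at both points. Both tuples span the tangent hyperplane to $W$ at $w$, which lies in $\Omega$ and serves as a local coordinate on $W$. Letting $w$ vary, we may view the $x_i$ and $y_i$ as sheets, and
\begin{equation}\label{eq:relation}
r=x_1+\cdots+x_{n-1}-y_1-\cdots-y_{n-1}
\end{equation}
is a relation. The $x_i$ lie in distinct blocks, and so do the $y_i$.

Suppose that the two sets of blocks differ. Then some $x_i$ shares its block with none of the $y$'s, and some $y_j$ shares its block with none of the $x$'s. Let $\tau$ be the involution of Lemma~\ref{lem:monodromy} that exchanges $x_i$ and $y_j$. Then
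$$
r-\tau(r)=2x_i-2y_j
$$
is a relation supported on two blocks. Hence $2x_i$ is a relation, which is impossible.

After reordering, $x_i$ and $y_i$ therefore lie in the same block. By Lemma~\ref{lem:monodromy} each $y_i-x_i$ is a relation, so $u(y_i)-u(x_i)\in H$. In other words, a general fiber of the sum map on $\Sym^{n-1}(X)$ maps to a single point of $\Sym^{n-1}(X/H)$.

The same then holds for every $d<n-1$. Indeed, a failure for a general divisor of degree $d$ would give a failure in degree $n-1$, by adding the same $n-1-d$ general points to both divisors. The fiber through a general divisor $z_1+\cdots+z_d$ thus consists of the divisors with points $z_i+c_i$, where $c_i\in H$ and $\sum c_i=0$. The $z_i$ are distinct modulo $H$, so there are exactly $|H|^{d-1}$ such divisors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sums}, part (2)]
Translate $X'$ so that the two sums coincide, and let $N'$ and $\Sigma'$ be its normalization and Gauss image. Shrink $\Omega$ so that Construction~\ref{con:B} applies to both curves. As before we obtain a relation~\eqref{eq:relation}, in which the $x_i$ are sheets of $N$ and the $y_i$ are sheets of $N'$.

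\medskip\noindent{\bf The Gauss images coincide.}
Suppose that $\Sigma\neq\Sigma'$. By biduality, a general hyperplane tangent to $\Sigma$ is transverse to $\Sigma'$ and avoids its special points. The involutions of Lemma~\ref{lem:monodromy} may therefore be chosen to fix all sheets of $N'$.

If some block of $N$ contains none of the $x_i$, let $\tau$ exchange it with the block of $x_1$. Then $r-\tau(r)$ shows that $x_1$ is a relation, which is impossible. Hence $\deg\Sigma=n-1$, and $\Sigma$ is rational.

Now let $s$ be any sheet in the block of $x_2$, and choose $\tau$ with $\tau(x_1)=s$. The part of $r-\tau(r)$ in this block is $x_2-s$, so it is a relation. A general fiber of $\gamma$ is thus a single $H$-orbit, and $X/H$ is birational to $\Sigma$. This is a contradiction, because $A/H$ contains no rational curves.

\medskip\noindent{\bf The curves coincide up to sign.}
Since $\Sigma=\Sigma'$, we may group the sheets of $N$ and $N'$ into common blocks. Any two blocks are still exchanged by a monodromy element fixing all other sheets. If the $x_i$ and the $y_i$ occupy the same blocks, then after reordering $x_1-y_1$ is a relation, and $X'$ is a translate of $X$.

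Otherwise, choose $x_i$ and $y_j$ as in part (1), and let $\tau$ exchange their blocks. The part of $r-\tau(r)$ in the block of $x_i$ is $x_i+\tau(y_j)$. This is a relation, so $X'$ is a translate of $-X$.
\end{proof}

\subsection{The stabilizer of the Abel--Prym curve}

Let $\tC\to C$ be an \'etale double cover of a smooth curve of genus $g$, with Prym variety $P$. The curve $X=\delta_1(\tC)$ is generating, and the invariant $1$-forms on $P$ pull back isomorphically to the $\iota$-anti-invariant forms on $\tC$.

\begin{lemma}\label{lem:stabilizer}
Suppose that $g\geq4$ and that $\tC$ is not hyperelliptic. The stabilizer $H$ of $X$ has order two if the cover is elliptically induced, and is trivial otherwise. In the first case, if $\sigma$ is the involution of $\tC$ defined by $H$, then $\tC/\sigma\iota$ has genus one.
\end{lemma}

\begin{proof}
The group $H$ acts freely on $X\simeq\tC$. The quotient generates $P/H$, so its genus satisfies
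$$
1+\frac{2g-2}{|H|}\geq g-1.
$$
Hence $|H|\leq3$. By Proposition~\ref{prop:sums} we have $|H|=\deg\delta_2$, which divides $4$. It follows that $|H|\leq2$.

Suppose that $|H|=2$. The involution $\sigma$ is a translation by a $2$-torsion point, so it commutes with $\iota$ and fixes the $(g-1)$-dimensional space of $\iota$-anti-invariant forms. The curve $\tC/\sigma$ has genus $g$, so the forms fixed by both $\sigma$ and $\iota$ form a line. No nonzero form is anti-invariant under both. The curves $E=\tC/\langle\sigma,\iota\rangle$ and $E'=\tC/\sigma\iota$ therefore have genus one. The double cover $E'\to E$ is \'etale, and $\tC=C\times_EE'$.

Conversely, suppose that $\tC=C\times_EE'$, and let $j$ be the involution of $\tC$ over $E'$. The $j$-invariant forms come from $E'$, and hence from $E$. Thus $j$ acts by $-1$ on the $\iota$-anti-invariant forms, and $\sigma=j\iota$ fixes them. The map $\delta_1\circ\sigma-\delta_1$ has zero differential, so it is a constant element of $H$. This element is nonzero because $\delta_1$ is injective.
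\end{proof}

\begin{theorem}\label{thm:degree}
Let $1\leq d\leq g-2$. The degree of $\delta_d$ is $2^d$ if $\tC$ is hyperelliptic, $2^{d-1}$ if the cover is elliptically induced, and $1$ otherwise.
\end{theorem}

\begin{proof}
The first two cases are exclusive, since a bielliptic curve of genus $2g-1\geq5$ is not hyperelliptic, by the Castelnuovo--Severi inequality. The hyperelliptic case and the case $d=1$ are in Section~\ref{subsec:AP}. In the remaining cases $g\geq4$, and $\delta_d$ is the sum map of $X\simeq\tC$. We conclude by Proposition~\ref{prop:sums} and Lemma~\ref{lem:stabilizer}.
\end{proof}

\begin{theorem}\label{thm:Torelli}
Let $g\geq4$, and consider two \'etale double covers of genus $g$ curves whose sources are not hyperelliptic. Suppose that an isomorphism of their Prym varieties identifies the Abel--Prym divisors up to translation. Then the covers are isomorphic.
\end{theorem}

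\begin{proof}
The Abel--Prym curve is symmetric up to translation. By Proposition~\ref{prop:sums}, we may therefore assume that the two covers have the same Abel--Prym curve $X\subset P$. Both covering involutions are fixed-point-free involutions of $X$ of the form $x\mapsto c-x$, so they differ by an element of $H$. If they were distinct, they would be $\iota$ and $\sigma\iota$. But $\tC/\sigma\iota$ has genus one by Lemma~\ref{lem:stabilizer}, so $\sigma\iota$ has fixed points.
\end{proof}

\begin{remark}\label{rem:conjecture}
By the Lefschetz principle, Theorem~\ref{thm:degree} holds over any algebraically closed field of characteristic zero. Let $g\geq3$, let $a_0,\ldots,a_g$ be distinct complex numbers, and consider the curve
$$
y^2=\prod_{i=0}^g\big((x-a_i)^2-t^2\big)
$$
over the completed algebraic closure of $\CC((t))$. Adjoining a square root of $(x-a_0)^2-t^2$ gives an \'etale double cover with hyperelliptic source. The function reduces to a square on both components of the special fiber, so the tropicalization of the cover is free.

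The curves with the same skeleton are Zariski dense in $M_g$, and the cover of graphs lifts to each of them. A general such curve is neither hyperelliptic nor bielliptic. For every $1\leq d\leq g-2$, one free cover of metric graphs thus has lifts with $\deg\delta_d=2^d$ and lifts with $\deg\delta_d=1$. The equality of algebraic and tropical degrees proposed in~\cite[Conjecture 1.1]{LZ} therefore fails in each of these degrees.
\end{remark}

\end{document}
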